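\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{hypothesis*}{Hypothesis}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\dist}{dist}

\title{Sharp uniqueness conditions for multidimensional Fokker--Planck equations with a measurable scalar coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation $\partial_tz=\Delta(az)$ on $\R^d$, with $a(t,x)$ merely measurable. Suppose that $a>0$ and that, locally, $\lambda_j\le a\le\Lambda_j$ outside a set of measure $O(e^{-j})$, where $\kappa_j=\Lambda_j/\lambda_j$ grows subexponentially. Probability solutions are unique for every such $a$ and every initial law if and only if $\sum\kappa_j^{-1/2}=\infty$ when $d\le3$, and if and only if $\sum(\log\kappa_j/\kappa_j)^{(d-2)/2}=\infty$ when $d\ge4$. No density, moment or growth condition is imposed on the solutions. We also find the exact criterion for Ahlfors regular initial laws. For arbitrary $a\ge0$, we replace the global conditions in the uniqueness theorem of Belaribi and Russo by local ones, and we show that its one-dimensional part extends to probability solutions in higher dimensions exactly when the initial law charges no polar set.
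\end{abstract}

\noindent\textbf{Keywords:} Fokker--Planck equation; measurable coefficients; uniqueness in law; polar sets; convex integration.

\noindent\textbf{MSC 2020:} 35Q84; 35A02; 35K65; 60H10; 60J60; 31B15.

\section{Introduction}

This paper has three parts.
\begin{description}
\item i) Necessary and sufficient conditions, on the size of the coefficient and on the dimension of the initial law, for uniqueness among \emph{all} probability solutions of a Fokker--Planck equation.
\item ii) A uniqueness theorem for an arbitrary non-negative coefficient, under local integrability conditions at positive times.
\item iii) Examples which show that the conditions are sharp.
\end{description}

We fix $T>0$ and a Borel function $a:[0,T]\times\R^d\to\R_+$. The problem is
\begin{equation}\label{FP}
\partial_tz=\Delta(az),\qquad z(0)=z^0,
\end{equation}
where $z^0$ is a finite measure.

Blanchard, R\"ockner and Russo \cite[Theorem 3.8]{BRR} proved uniqueness for $d=1$ and bounded $a$, when the difference of two solutions is square integrable away from $t=0$. Belaribi and Russo \cite[Theorem 3.1]{BR} removed the bound on $a$. They assume that the difference $z$ satisfies one of the following conditions.
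\begin{description}
\item (B1) $z$ and $az$ belong to $L^2([0,T]\times\R^d)$.
\item (B2) $d=1$, $az\in L^1([0,T]\times\R)$, and $z,az\in L^2([t_0,T]\times\R)$ for all $t_0>0$.
\end{description}
For $d\ge2$ the heat kernel is not in $L^2([0,T]\times\R^d)$, so (B1) is not adapted to singular initial laws. Later work has enlarged the class of equations by allowing drifts, matrix factors and noise, while keeping global integrability or boundedness assumptions on the solutions; see \cite[Section 9.8]{BKRS}, \cite{RR}, \cite{BaR} and, most recently, \cite{BLR}. The closest result without such assumptions is Pierre's theorem \cite[Chapter 6]{HPRY}. It concerns $d=1$, a locally bounded non-degenerate coefficient, and an initial law with a first moment. For uniqueness in law in dimension one, see also \cite[Exercise 7.3.3]{SV} and \cite{Eng}. For matrix coefficients, uniform ellipticity does not imply uniqueness \cite{Nad}.

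Two questions arise. For which coefficients can the assumption on the solutions be dropped when $d\ge2$? And does (B2) suffice when $d\ge2$?

Theorem \ref{T1} answers the first question in terms of the distribution functions of $a$ and $1/a$. As an illustration, take the class of positive coefficients such that
\[
\exp(c\,a^{1/\vartheta_1})+\exp(c\,a^{-1/\vartheta_2})\in L^1_\loc([0,T]\times\R^d)\quad\text{for some }c>0 ,
\]
and an initial law which is Ahlfors regular of dimension $\alpha$. Probability solutions are unique throughout this class if and only if
\[
(\vartheta_1+\vartheta_2)\max(1,\,d-2-\alpha)\le2 .
\]
With $\alpha=0$, this is also the condition for uniqueness from every initial law. Thus there are two mechanisms of non-uniqueness. One acts at positive times and does not depend on $d$. The other acts at $t=0$, and it becomes the decisive one in dimension four.

Theorem \ref{T2} answers the second question. For probability solutions, the analogue of (B2) implies uniqueness for all $a$ exactly when $z^0$ charges no polar set. That theorem contains \cite[Theorem 3.1]{BR}.

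Several ideas come from earlier work. Duality combined with potentials is Pierre's method \cite{Pierre}. The series $\sum\kappa_j^{-1/2}$ and the truncation in Lemma \ref{Lapprox} are inspired by the theory of mappings of finite distortion \cite{David,IS,KKMOZ}. Proposition \ref{Pci} uses convex integration \cite{MS} with staircase laminates \cite{AFS}. Dong and Li \cite{DL} recently used the same two kinds of splitting to disprove Sobolev estimates for uniformly parabolic equations on the line; here they serve to build two positive solutions with a common coefficient. The hitting estimates of Section \ref{Sex} follow the Dvoretzky--Erd\H os test \cite{DE}.

Section \ref{Spre} fixes the notation and Section \ref{Smain} states the results. Section \ref{Smp} proves a maximum principle and the uniqueness part of Theorem \ref{T2}. Section \ref{Sgauge} shows that this principle applies to the coefficients of Theorem \ref{T1}, whose uniqueness part is proved in Section \ref{Sprob}. Section \ref{Sex} gives the counterexamples; the longest construction is deferred to the Appendix.

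\section{Preliminaries}\label{Spre}

Balls are open, $B_r=B(0,r)$, and $\Av_E$ is the mean over a ball or sphere $E$. We write $N$ for the radial fundamental solution of $-\Delta$, and $N(r)$ for its value at $|x|=r$. When $d\le2$ and we work in a ball $B$, we add a constant to $N$ so that $N\ge1$ on $\bar B-\bar B$. The Green operator of $B$ is $G_B$. Inequalities between locally integrable functions are meant almost everywhere. Superharmonic functions are taken lower semicontinuous. By $\beta$ we denote a Brownian motion with generator $\Delta$ and $\beta_0=0$, and by $\mathcal K_t$ the density of $\beta_t$.

\begin{definition}
A \emph{solution} of \eqref{FP} is a weakly continuous family $(z(t))_{t\in[0,T]}$ of finite signed measures such that $\int_0^T\!\int_Ba\,d|z(t)|\,dt<\infty$ for every ball $B$, and $z(t)=z^0+\Delta\int_0^t(az)(s)\,ds$ in the sense of distributions for every $t$. It is a \emph{probability solution} if each $z(t)$ is a probability measure.
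\end{definition}

\begin{definition}
A \emph{gauge} consists of a non-increasing sequence $(\lambda_j)_{j\ge0}$ and a non-decreasing sequence $(\Lambda_j)_{j\ge0}$ of positive numbers such that $\kappa_j:=\Lambda_j/\lambda_j\ge3$ and $\log\kappa_j=o(j)$. We say that $a$ \emph{obeys} the gauge if $a>0$ everywhere and, for every ball $B$, the sets
\[
A_j=\{(t,x)\in[0,T]\times B:\ a(t,x)\notin[\lambda_j,\Lambda_j]\}
\]
have Lebesgue measure $|A_j|=O(e^{-j})$.
\end{definition}

If $a$ obeys a gauge, then $a$ and $1/a$ belong to $L^r_\loc([0,T]\times\R^d)$ for every $r<\infty$.

\begin{definition}
A non-negative measure is \emph{diffuse} if it vanishes on polar sets. This is always so when $d=1$. A probability measure $\mu$ is \emph{$\alpha$-regular} if its support $F$ is compact and $C^{-1}r^\alpha\le\mu(B(x,r))\le Cr^\alpha$ for $x\in F$ and $r\le1$. Dirac masses are $0$-regular.
\end{definition}

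\begin{definition}
Let $I$ be a time interval and $B$ a ball or $\R^d$. A \emph{potential} on $I\times B$ is a function $U\in C(I;L^1_\loc(B))$ such that $\mu_t:=-\Delta U(t)\ge0$, the measure $a\mu_t\,dt$ is locally finite, and $\partial_tU=-a\mu$.
\end{definition}

A potential is superharmonic in $x$ and non-increasing in $t$.

\begin{definition}
A \emph{stopped solution} in a ball $B$ is a continuous $\bar B$-valued martingale $(X_t,\mathcal F_t)_{t\le T}$ with $X_0\in B$, whose covariation matrix is $2\tau_t\,\mathrm{Id}$, where
\[
\tau_t=\int_0^{t\wedge\zeta}a(s,X_s)\,ds,\qquad\zeta=\inf\{t:X_t\in\partial B\}.
\]
\end{definition}

By Knight's theorem, for fixed $s$ we can write $X_t=X_s+\beta_{\tau_t-\tau_s}$, $t\ge s$, with $\beta$ independent of $\mathcal F_s$, on an extension of the probability space. In particular, superharmonic functions of $X$ are supermartingales.

We shall use four known results.
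\begin{description}
\item (F1) Let $\mu$ be a finite diffuse measure and $\eps>0$. Then $\mu=\mu'+\mu''$ with $\mu',\mu''\ge0$, where $\mu'$ has compact support, $N*\mu'$ is finite and continuous, and $\mu''(\R^d)\le\eps$. This follows from Lusin's theorem and the continuity principle, since a superharmonic function is finite off a polar set \cite[Chapters 4 and 5]{AG}.

\item (F2) Let $1<r<\infty$, $k>0$ and $f\in L^r(]0,T[\times\R^d)$. The Duhamel solution of $\partial_tV-k\Delta V=f$, $V(0)=0$, satisfies $\|V\|_r\le T\|f\|_r$ and $\|\partial_tV\|_r+k\|\Delta V\|_r\le C(d,r)\|f\|_r$ \cite[Chapter IV]{LSU}. The constant is independent of $k$ by scaling.

\item (F3) If $z$ is a probability solution with $\int_0^T\!\int a\,dz(t)\,dt<\infty$, then the martingale problem for $a\Delta$ has a solution with marginals $z(t)$ \cite[Theorem 2.5]{Trev}.

\item (F4) For a stopped solution in $B$ and a Borel function $f\ge0$,
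\[
\E\int_0^{T\wedge\zeta}(a^{d/(d+1)}f)(t,X_t)\,dt\le C(d,B)\,\|f\|_{L^{d+1}([0,T]\times B)} .
\]
This is Krylov's estimate \cite[Section 2.2]{Kry}, \cite{Kry86}.
\end{description}

\section{Uniqueness for the Fokker--Planck equation}\label{Smain}

We introduce two conditions on a gauge. The second one is defined for $0\le\alpha<d-2$.

\begin{hypothesis*}
\[
\textbf{(O)}\quad\sum_j\kappa_j^{-1/2}=\infty,\qquad\qquad
\textbf{(O$_\alpha$)}\quad\sum_j\Big(\frac{\log\kappa_j}{\kappa_j}\Big)^{(d-2-\alpha)/2}=\infty .
\]
\end{hypothesis*}

Given a gauge, we call a probability measure $z^0$ a \emph{uniqueness law} if \eqref{FP} has at most one probability solution for every $a$ obeying that gauge.

\begin{theorem}\label{T1}
Fix a gauge. If (O) fails, there is no uniqueness law. If (O) holds, we have the following.
\begin{description}
\item (i) Every diffuse law is a uniqueness law. If $d\le3$, every law is a uniqueness law.
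\item (ii) If $d\ge4$, every law is a uniqueness law if and only if (O$_0$) holds.
\item (iii) Let $0\le\alpha<d-2$. An $\alpha$-regular law is a uniqueness law if and only if (O$_\alpha$) holds. Under (O$_\alpha$), any law such that $\sup_{x,r}r^{-\alpha'}z^0(B(x,r))<\infty$ for some $\alpha'>\alpha$ is a uniqueness law.
\end{description}
The same statements hold for uniqueness in law for $dX_t=\sqrt{a(t,X_t)}\,d\beta_t$, $X_0\sim z^0$.
\end{theorem}

We turn to arbitrary coefficients. Let $1\le p\le\infty$, with conjugate exponent $p'$. We write $z\in\mathcal E_p(I)$ if $z(t,dx)\,dt$ has a density with $z\in L^p_\loc(I\times\R^d)$ and $az\in L^{p'}_\loc(I\times\R^d)$. We set $v_1(r)=r$, $v_2(r)=\log r$, and $v_d(r)=1$ for $d\ge3$.

\begin{theorem}\label{T2}
Statements (a) and (b) hold for every Borel function $a\ge0$ and every $p\in[1,\infty]$.
\begin{description}
\item (a) If $z^0$ is diffuse, there is at most one probability solution in $\mathcal E_p(]0,T[)$.
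\item (b) Let $z_1,z_2$ be solutions with the same initial condition, and suppose that $z=z_1-z_2$ satisfies
\begin{equation}\label{G}
\liminf_{R\to\infty}\frac1{R^dv_d(R)}\int_0^T\!\!\int_{B_{2R}\setminus B_R}a\,d|z(t)|\,dt=0 .
\end{equation}
Then $z=0$ in each of the following cases:
\begin{description}
\item (b1) $z\in\mathcal E_p([0,T[)$;
\item (b2) $z\in\mathcal E_p(]0,T[)$ and $d=1$;
\item (b3) $z\in\mathcal E_p(]0,T[)$, $z_1,z_2\ge0$, and $z^0$ is diffuse.
\end{description}
\item (c) If a probability measure $z^0$ is not diffuse, there is a coefficient $0<a\le1$ with two distinct probability solutions whose densities are bounded on $[t_0,T]\times\R^d$ for every $t_0>0$.
\item (d) Let $p,q\ge1$ with $1/p+1/q>1$, and let $z^0$ have a bounded probability density. There is a coefficient $a>0$ with two distinct probability solutions such that $z_i\in L^p([0,T]\times\R^d)$ and $az_i\in L^q([0,T]\times\R^d)$. One can take $a\ge1$ if $p\ge q$, and $a\le1$ if $p<q$.
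\end{description}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Condition \eqref{G} holds if $az\in L^q([0,T]\times\R^d)$ for some $q<\infty$. So (b1) and (b2) contain the cases (B1) and (B2) of \cite[Theorem 3.1]{BR}. The solutions in (c) satisfy all the integrability conditions of (B2).
\item If $a$ is smooth and positive for $t>0$, all solutions are smooth there, so (a) gives uniqueness among all probability solutions with a diffuse initial law. This covers $d=1$, $z^0=\delta_0$ and $a=\mathcal U^{m-1}$, where $\mathcal U$ is the Barenblatt solution studied in \cite{BR}, for every $m\in\,]0,1[$.
\item Theorem \ref{T1} does not treat sequences with $\log\kappa_j\ne o(j)$. When (O) holds and (O$_0$) fails, it does not classify all the laws which are neither diffuse nor regular.
\end{enumerate}
\end{remark}

\section{A maximum principle}\label{Smp}

\begin{definition}
A function $V$ on an open cylinder is \emph{tame} if $V,\partial_tV,\Delta V\in L^1_\loc$ and, for every compact subset $K$, there are smooth functions $V_n$ such that
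\[
(V_n,\partial_tV_n,\Delta V_n)\to(V,\partial_tV,\Delta V)\ \text{ in }L^1(K),\qquad\int_K(\partial_tV_n\,\Delta V_n)^-\to0 .
\]
\end{definition}

Tameness is preserved by $L^1_\loc$ convergence of the triple $(V,\partial_tV,\Delta V)$. By mollification,
\begin{equation}\label{tameLp}
\Delta V\in L^p_\loc\ \text{ and }\ \partial_tV=a\Delta V\in L^{p'}_\loc\quad\Longrightarrow\quad V\text{ is tame}.
\end{equation}

Let $B$ be a ball, $t_0<t_1$, $b$ a smooth positive function on $[t_0,t_1]\times\bar B$, and $g\in C_c^\infty(B)$. Let $\psi$ solve
\[
\partial_t\psi+b\Delta\psi=0,\qquad\psi|_{\partial B}=0,\qquad\psi(t_1)=G_Bg .
\]
All compatibility conditions hold, so $\psi$ is smooth on the closed cylinder. Set $\rho=-\Delta\psi$, and let $\sigma$ be the inward normal derivative of $\psi$ on $\partial B$. Then $\partial_t\psi=b\rho$, $\partial_t\rho=-\Delta(b\rho)$, $\rho|_{\partial B}=0$ and $\rho(t_1)=g$. Define
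\[
\mathcal L(V)=\int_BV(t_1)g-\int_BV(t_0)\rho(t_0)-\int_{t_0}^{t_1}\!\!\int_{\partial B}V\,\partial_t\sigma .
\]
For smooth $V$, Green's formula gives
\begin{align}
\mathcal L(V)&=\int_{t_0}^{t_1}\!\!\int_B(\partial_tV-b\Delta V)\rho\label{L1}\\
&=\int_B(\psi\Delta V)(t_0)-\int_B(\psi\Delta V)(t_1)+\int_{t_0}^{t_1}\!\!\int_{\partial B}\sigma\,\partial_tV .\label{L2}
\end{align}
Differentiating $\int_B|\nabla\psi|^2$ in time, we get
\begin{equation}\label{en}
2\int_{t_0}^{t_1}\!\!\int_Bb\rho^2\le\int_B|\nabla G_Bg|^2 .
\end{equation}
If $g\ge0$, then $\rho\ge0$ by the classical maximum principle. Hence
\begin{equation}\label{pos}
0\le\psi\le G_Bg,\qquad\sigma\ge0,\qquad\partial_t\sigma\ge0,\qquad\int_BS\rho(t_0)\le\int_BSg
\end{equation}
for every $S\ge0$ which is superharmonic near $\bar B$. The last inequality is \eqref{L1} applied to mollifications of $S$. By linearity, for any $g$, the functions $|\psi|$ and $|\sigma|$ are bounded independently of $b$.

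\begin{lemma}\label{Ldual}
Let $V$ be tame on $]s,s'[\times B(x_0,R)$, $R\le\infty$. For almost every $(t_0,t_1,r)$ with $s<t_0<t_1<s'$ and $r<R$, there are smooth positive functions $b_n$ such that the corresponding functionals on $B=B(x_0,r)$ satisfy $\mathcal L_n(V)\to0$ for all $g\in C_c^\infty(B)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Ldual}]
Fix a compact subcylinder $K$ and approximations $V_n$ with summable $L^1(K)$ errors. By Fubini's theorem, for almost every $(t_0,t_1,r)$ such that $[t_0,t_1]\times\bar B\subset K$, the triples also converge in $L^1$ on the bottom, the top and the side of this cylinder. Write $w_n=\partial_tV_n$, $y_n=\Delta V_n$ and $b_n=\big((w_n^2+\eta_n^2)/(y_n^2+\eta_n^2)\big)^{1/2}$. Then
\[
\frac{(w_n-b_ny_n)^2}{b_n}\le2\sqrt{(w_n^2+\eta_n^2)(y_n^2+\eta_n^2)}-2w_ny_n .
\]
For $\eta_n>0$ small, the right side is at most $4(w_ny_n)^-+1/n$ on $K$. So $\mathcal L_n(V_n)\to0$ by \eqref{L1}, \eqref{en} and the Cauchy--Schwarz inequality. For fixed $n$, formula \eqref{L2} passes to the limit from $V_k$ to $V$. Applied to $V-V_n$, with the uniform bounds on $\psi_n$ and $\sigma_n$, it gives $\mathcal L_n(V-V_n)\to0$.
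\end{proof}

Polar sets enter through the next lemma.

\begin{lemma}\label{Linit}
Let $U$ be a potential on $[s,s']\times B$ such that $-\Delta U(s)$ is diffuse. Let $B'\Subset B$ be a ball and $\eps>0$. There is a function $S\ge0$, superharmonic near $\bar B'$, with $\int_{B'}S\le\eps$ and $U(s)-U(t)\le S$ on $B'$ for all $t$ close to $s$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Linit}]
On a slightly larger ball, write $U(s)=h+N*\mu'+N*\mu''$, with $h$ harmonic and $\mu',\mu''$ as in (F1), $\mu''(\R^d)\le\eta$. As $t\downarrow s$, $U(t)$ increases to a superharmonic function which equals $U(s)$ almost everywhere, hence everywhere. So the upper semicontinuous functions $h+N*\mu'-U(t)$ decrease to $-N*\mu''\le0$. By Dini's argument they are at most $\eta$ on $\bar B'$ for $t$ close to $s$. Take $S=\eta+N*\mu''$, with $\eta$ small.
\end{proof}

\begin{proposition}\label{Pmp}
Let $B=B(x_0,R)$, $R\le\infty$. Let $U_1,U_2$ be potentials on $[s,s']\times B$ such that $-\Delta U_2(s)$ is diffuse and $V=U_1-U_2$ is tame on $]s,s'[\times B$. Suppose that $V(s)\le S$, where $S\ge0$ is superharmonic, and that $V(t)\le H$ for all $t$, where $H:B\to[0,\infty]$ is Borel. Then, for $0\le g\in C_c^\infty(B)$ and $t\in[s,s']$,
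\[
\int V(t)g\le\int Sg+C(g,B)\limsup_{r\uparrow R}\Av_{\partial B(x_0,r)}H .
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{Pmp}]
Apply Lemma \ref{Ldual}. For $t_0$ close to $s$ we have $V(t_0)\le V(s)+U_2(s)-U_2(t_0)\le S+S'$, with $S'$ given by Lemma \ref{Linit}. By \eqref{pos}, $\int V(t_0)\rho_n(t_0)\le\int Sg+\eps\|g\|_\infty$, and the boundary integral in $\mathcal L_n(V)$ is at most $\int_{\partial B(x_0,r)}H\sigma_n(t_1)$. Now $\sigma_n(t_1)$ is the integral of $g$ against the Poisson kernel, so it is at most $C(g,B)r^{1-d}$ for $r$ close to $R$. Letting $\eps\to0$, we obtain the inequality at radius $r$ for almost every $(t_1,r)$. It extends to all $t_1$ by continuity.
\end{proof}

We next examine probability solutions at infinity. For such a solution $z_i$, set $W_i(t)=\int_0^t(az_i)(s)\,ds$. Since $\Delta W_i(t)=z_i(t)-z^0$, the measure $W_i(t)$ is a locally integrable function. Its mean over $\partial B_r$ has derivative $c_dr^{1-d}(z_i(t)-z^0)(B_r)=o(r^{1-d})$. Hence
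\begin{equation}\label{rec}
\Av_{\partial B_r}W_i(T)=o(v_d(r))\qquad\text{if }d\le2 .
\end{equation}
If $d\ge3$, then $U_i(t):=N*z^0-W_i(t)$ is a potential on $[0,T]\times\R^d$. The function $N*z_i(t)-U_i(t)$ is harmonic and bounded below by $-N*z^0$, whose means over large balls tend to $0$. It is therefore a non-negative constant:
\begin{equation}\label{Ci}
U_i(t)=N*z_i(t)-C_i(t),\qquad C_i(t)=\lim_{r\to\infty}\Av_{B(x,r)}W_i(t).
\end{equation}
Testing against a function in $C_c^\infty$ shows that $C_i$ is continuous, and $C_i(0)=0$. The function $C_i$ measures the mass entering from infinity and need not vanish. In the next result, conservation of mass takes the place of a growth condition.

\begin{proposition}\label{Pglob}
Let $d\ge3$. Let $z_1,z_2$ be probability solutions of \eqref{FP} such that all linear combinations of $U_1,U_2$ are tame on $]0,T[\times\R^d$. Suppose that $z_1(s),z_2(s)$ are diffuse and $U_1(s)\le U_2(s)+c$, for some $s<T$ and $c\ge0$. Then $U_1(t)\le U_2(t)+c$ for all $t\ge s$.
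\end{proposition}

\begin{proof}[Proof of Proposition \ref{Pglob}]
By (F1), $z_1(s)=\mu'+\mu''$ with $N*\mu'\le L<\infty$ and $\mu''(\R^d)\le1/2$. For $0<\eps<1$, set
\[
M_0=\max_{[s,T]}\big(C_2-(1+\eps)C_1\big),\qquad M=\max(M_0,c+\eps L),\qquad V=(1+\eps)U_1-U_2-M .
\]
Then $V(s)\le S:=\eps N*\mu''$, and $V(t)\le2N*z_1(t)$ for $t\ge s$. Given $\eta>0$, choose a finite partition $(t_k)$ of $[s,T]$ on whose intervals $C_1$ varies by at most $\eta$. Since $U_1$ is non-increasing,
\[
V(t)\le H:=2\eta+2\sum_kN*z_1(t_k).
\]
The spherical means of $H$ tend to $2\eta$, and $\eta$ is arbitrary. So Proposition \ref{Pmp} gives $V(t)\le S$ for all $t\ge s$.

Suppose that $M=M_0$. At a time $t$ where the maximum is attained,
\[
(1+\eps)N*z_1(t)-N*z_2(t)\le\eps N*\mu'' .
\]
For a finite measure $\mu$ we have $\Av_{\partial B_r}N*\mu=(\mu(\R^d)+o(1))N(r)$. Thus $\eps\le\eps/2$, which is absurd. Hence $M=c+\eps L$, and we let $\eps\to0$ in $V(t)\le S$.
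\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} (a) and (b)]
We start with (b). Let $V(t)=\int_0^taz\,ds$ and $H=\int_0^T|az|\,ds$. Then $\Delta V=z$, and $V$ is tame by \eqref{tameLp}. Let $\phi\in C_c^\infty(B_{r_0})$, and apply Lemma \ref{Ldual} on $B=B_r$, $r$ large, with $g=-\Delta\phi$. Then $\psi_n(t_1)=\phi$, so $|\psi_n|\le\|\phi\|_\infty$. Comparing with the radial harmonic function on $B_r\setminus B_{r_0}$ which equals $\|\phi\|_\infty$ on $\partial B_{r_0}$ and $0$ on $\partial B_r$, we get $|\sigma_n|\le C_\phi r^{1-d}/v_d(r)$. An integration by parts in time yields
\[
\Big|\int_{t_0}^{t_1}\!\!\int_{\partial B_r}V\,\partial_t\sigma_n\Big|\le\frac{C_\phi}{v_d(r)}\Av_{\partial B_r}H .
\]
Fix $\bar g\in C_c^\infty(B_r)$ with $\bar g\ge|g|$. If $|V(t_0)|\le S$ on $B_r$, with $S\ge0$ superharmonic near $\bar B_r$, then \eqref{pos} and linearity give $|\int V(t_0)\rho_n(t_0)|\le\int S\bar g$. This can be made arbitrarily small in each case.

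In case (b1), extend $V$ by zero to negative times. It remains tame, and we take $t_0<0$ and $S=0$.

In case (b2), the measures $\partial^2_{xx}V(t)=z(t)$ are bounded in total variation, by the Banach--Steinhaus theorem. Also $V(t)\to0$ in $L^1_\loc$ as $t\to0$. So $V(t)\to0$ locally uniformly, and $S$ is a small constant.

In case (b3), apply Lemma \ref{Linit} to the two potentials $N*(1_{B_{2r}}z^0)-\int_0^taz_i\,ds$ on $B_{2r}$, and add the resulting functions.

Thus $|\int\phi\,dz(t)|\le C_\phi\Av_{\partial B_r}H/v_d(r)$ for almost every large $r$ and, by continuity, for every $t$. By \eqref{G}, $z=0$.

For $d\le2$, (a) follows from (b3) and \eqref{rec}. For $d\ge3$, it follows from \eqref{tameLp} and Proposition \ref{Pglob} with $s=c=0$, applied in both orders.
\end{proof}

\section{Basic facts on coefficients obeying a gauge}\label{Sgauge}

In this section and the next, $a$ obeys a gauge which satisfies (O).

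\begin{lemma}\label{Lapprox}
Let $V$ be defined on an open cylinder in $]0,T[\times\R^d$. If $V$, $\Delta V$ and $a(\Delta V)^2$ are locally integrable and $\partial_tV=a\Delta V$, then $V$ is tame.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lapprox}]
1) \emph{Localization.} By H\"older's inequality, $(\partial_t-\Delta)V\in L^r_\loc$ for all $r<2$. The heat kernel and its gradient are locally in $L^s$ for some $s>1$. So Young's inequality and the smoothness of caloric functions give $V,\nabla V\in L^r_\loc$ for some $r>2$. Fix a compact set $K$, and multiply $V$ by a cutoff equal to $1$ near $K$. We still write $V$ for the product, and we let $Q$ be its support. Then
\[
h:=\big(a(\Delta V)^2+(\partial_tV)^2/a\big)^{1/2}\in L^2,\qquad\partial_tV\,\Delta V\ge0\ \text{ on }K .
\]

2) \emph{Good indices.} Call $j$ good if $\kappa_i\le\kappa_je^{(i-j)/4}$ for all $i\ge j$. Let $M_j=\max_{i\ge j}(\log\kappa_i-i/4)$. Then $M_j=-j/4+o(j)$. The difference $M_j-M_{j+1}$ is at most $1/4$, and it vanishes unless $j$ is good. So the good indices have density one. Since $\kappa_j$ is monotone, $\sum_{j\text{ good}}\kappa_j^{-1/2}=\infty$.

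3) \emph{Level sets.} Let $h_j$ be the value at $e^{-j}$ of the decreasing rearrangement of $h$, and let $c_j=h_je^{-j/2}$. Then $(c_j)\in\ell^2$, and so is the sequence $\bar c_j=\sum_ie^{-|i-j|/8}c_i$. The sets $E_j=(A_j\cap Q)\cup\{h>h_j\}$ decrease, and $|E_j|\le Ce^{-j}$. Put $E_{-1}=Q$ and $D_i=E_{i-1}\setminus E_i$. We have
\[
\|h1_{D_i}\|_4\le Cc_ie^{i/4},\qquad\|h1_{D_i}\|_{4/3}\le Cc_ie^{-i/4}.
\]
Let $j$ be good and $k=\sqrt{\lambda_j\Lambda_j}$. Set $Y(V)=(k^{1/2}\Delta V,\,k^{-1/2}\partial_tV)$. On $D_i$,
\[
|Y(V)|\le\max(k/a,a/k)^{1/2}\,h\le\kappa_j^{1/4}e^{(i-j)^+/8}\,h .
\]
So $Y'=Y(V)1_{E_j^c}$ and $Y''=Y(V)1_{E_j}$ satisfy
\begin{equation}\label{YY}
\|Y'\|_4\le C\kappa_j^{1/4}e^{j/4}\bar c_j,\qquad\|Y''\|_{4/3}\le C\kappa_j^{1/4}e^{-j/4}\bar c_j .
\end{equation}

4) \emph{Approximation.} Let $V_j$ solve $\partial_tV_j-k\Delta V_j=1_{E_j^c}(\partial_tV-k\Delta V)$ with $V_j(0)=0$. By (F2), applied to $V_j$ and to $V-V_j$,
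\[
\|Y(V_j)\|_4\le C\|Y'\|_4,\qquad\|Y(V_j)-Y(V)\|_{4/3}\le C\|Y''\|_{4/3},\qquad\|V_j-V\|_{4/3}\le Ck^{1/2}\|Y''\|_{4/3}.
\]
Since $\kappa_j$ and $k^{\pm1}$ are $e^{o(j)}$, the triples of the $V_j$ converge in $L^{4/3}$ to that of $V$. Also $\|Y(V_j)-Y'\|_{4/3}\le C\|Y''\|_{4/3}$. The product of the two components of $Y'$ is non-negative on $K$. So H\"older's inequality and \eqref{YY} give
\[
\int_K(\partial_tV_j\,\Delta V_j)^-\le C\|Y'\|_4\|Y''\|_{4/3}\le C\kappa_j^{1/2}\bar c_j^{\,2}.
\]
As $\sum\bar c_j^{\,2}<\infty$, step 2) shows that the right side tends to $0$ along a sequence of good indices. Finally, $\partial_tV_j$ and $\Delta V_j$ are in $L^4$, so we may replace $V_j$ by a mollification.
\end{proof}

For non-negative solutions, the energy condition of Lemma \ref{Lapprox} follows from boundedness of the potential.

\begin{lemma}\label{Lenergy}
If $U$ is a locally bounded potential on an open cylinder, then $\Delta U$ is a function and $a(\Delta U)^2\in L^1_\loc$.
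\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lenergy}]
We work near $[t_0,t_1]\times\bar B_{4r}$, where we may assume $0\le U\le C$. Let $\tilde U=\min(U,A(9r^2-|x|^2))$, with $A$ so large that $\tilde U=U$ on $B_{2r}$. Let $\varrho_\eps$ be a space-time mollifier. The function $\tilde U_\eps=\tilde U*\varrho_\eps$ is superharmonic in $x$ and non-increasing in $t$. Near $\partial B_{4r}$ it is a time-independent quadratic polynomial. Green's formula bounds $\int_{B_{4r}}|\Delta\tilde U_\eps|$, and then $\int_{B_{4r}}|\nabla\tilde U_\eps|^2$, uniformly in $\eps$ and $t$. Hence
\[
2\int_{t_0}^{t_1}\!\!\int_{B_{4r}}\partial_t\tilde U_\eps\,\Delta\tilde U_\eps\le\int_{B_{4r}}|\nabla\tilde U_\eps(t_0)|^2\le C .
\]
The integrand on the left is non-negative. With $\mu=-\Delta U$, on $B_r$ it equals $((a\mu)*\varrho_\eps)(\mu*\varrho_\eps)$, which is at least $((\sqrt a\,\mu)*\varrho_\eps)^2$. So $\sqrt a\,\mu\in L^2_\loc$. Since $a>0$ everywhere, $\mu$ is absolutely continuous.
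\end{proof}

\section{The probabilistic representation and uniqueness}\label{Sprob}

Let $X$ be a stopped solution in $B$. A \emph{weight at time $s$} is an $\mathcal F_s$-measurable variable $\Theta$ with values in $[0,1]$. For $t\ge s$, set
\[
U^\Theta(t,x)=\E[\Theta N(X_t-x)],\qquad\nu^\Theta_t=\E[\Theta;\,X_t\in\cdot\cap B].
\]
By It\^o's formula,
\begin{equation}\label{ito}
U^\Theta(s)-U^\Theta(t)=\int_s^ta\nu_r^\Theta\,dr=1_B\,(G_B\nu_s^\Theta-G_B\nu^\Theta_t)\quad\text{on }\R^d .
\end{equation}
So $U^\Theta$ is a potential on $[s,T]\times B$. Optional stopping at the time when $\tau$ reaches $\eps$ gives, for $x\in B$,
\begin{equation}\label{up}
\E\big[1_{\{\tau_t\ge\eps\}}N(X_t-x)\,\big|\,X_0\big]\le\sup(\mathcal K_\eps*N^+)<\infty .
\end{equation}
For $t>0$ we have $\tau_t>0$. Brownian motion does not visit a given polar set at positive times, so the law of $X_t$ is diffuse. For two stopped solutions $X^1,X^2$ we write $U_i^\Theta$, and simply $U_i$ if $\Theta=1$.

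\begin{lemma}\label{Lcomp}
\begin{description}
\item (i) Any linear combination of locally bounded potentials and of functions $U^\Theta$, with weights at time $s$, is tame on $]s,T[\times B$.
\item (ii) Suppose that $s>0$ or that the law of $X_0^2$ is diffuse. Let $\Theta_1,\Theta_2$ be weights at time $s$. If $U_1^{\Theta_1}(s)\le U_2^{\Theta_2}(s)$ in $B$, the same holds at all later times.
\end{description}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lcomp}]
(i) For locally bounded potentials, use Lemmas \ref{Lenergy} and \ref{Lapprox}. In general, let $s'>s$ and replace each $\Theta$ by $\Theta1_{\{\tau_{s'}\ge1/k\}}$. By \eqref{up}, the new potentials are bounded on $[s',T]\times B$. Their triples converge in $L^1_\loc$ as $k\to\infty$, by monotone convergence.

(ii) By \eqref{ito}, Proposition \ref{Pmp} applies with $S=0$ and $H=G_B\nu_s^{\Theta_2}$. The spherical means of a Green potential tend to $0$ at the boundary.
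\end{proof}

This settles diffuse initial laws. For the others we need a geometric lemma. Let $0\le\alpha<d-2$, and set
\[
\gamma=d-2-\alpha,\qquad L=6d+6,\qquad\omega_n=(\log\kappa_{Ln}/\kappa_{Ln})^{\gamma/2}.
\]
The sequence $\omega_n$ is non-increasing, and (O$_\alpha$) means that $\sum\omega_n=\infty$. Call a probability measure $\mu$ \emph{$\alpha$-admissible} in any of three cases: $\alpha=0$; $\mu$ is $\alpha$-regular; or $\mu(B(x,r))\le Cr^{\alpha'}$ for some $\alpha'>\alpha$ and all $x,r$. Let $Q_n(y)$ be the dyadic cube of side $2^{-n}$ which contains $y$.

\begin{lemma}\label{Lscales}
Assume (O$_\alpha$). Let $\mu$ be $\alpha$-admissible with compact support, and let $\delta>0$. There is $A\ge1$ such that the sets
\[
G_n=\{y:\ \mu(Q_{n+k}(y))\le A2^{-\alpha k}\mu(Q_n(y))\ \text{ for all }k\ge0\}
\]
satisfy $\mu\{\sum_n\omega_n1_{G_n}<\infty\}\le\delta$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lscales}]
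It suffices to show that $\sum\omega_n\mu(E\cap G_n)=\infty$ whenever $\mu(E)>\delta$. If $\alpha=0$, then $G_n=\R^d$.

If $\mu$ is $\alpha$-regular, at most $C2^{\alpha n}$ cubes of side $2^{-n}$ meet its support. Those of measure less than $\eta2^{-\alpha n}$ carry mass at most $C\eta\le\delta/2$, for small $\eta$. The others lie in $G_n$ if $A=C/\eta$.

In the third case take $A=1$. Put $f_n=\log_2(2^{\alpha n}\mu(Q_n(\cdot)))$, $f_n^*=\max_{i\ge n}f_i$ and $\iota_n=\log_2(\mu(Q_n)/\mu(Q_{n+1}))$. Then, $\mu$-almost everywhere,
\[
f_0^*\ge-C,\qquad f_n^*\le C-(\alpha'-\alpha)n,\qquad f_n^*-f_{n+1}^*\le\iota_n1_{G_n}.
\]
Since $\mu(\iota_n>s)\le2^{d-s}$, the $\iota_n$ are bounded in $L^2(\mu)$. Summing, integrating over $E$ and using the Cauchy--Schwarz inequality, we get $\sum_{i<n}\mu(E\cap G_i)\ge cn$ for large $n$. Abel summation concludes the proof.
\end{proof}

\begin{proposition}\label{Pstop}
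Two stopped solutions $X^1,X^2$ in $B$ with the same initial law $\mu$ have the same law in each of the following cases:
\begin{description}
\item (a) $\mu$ is diffuse;
\item (b) $d=2$;
\item (c) $d\ge3$, (O$_\alpha$) holds, and $\mu$ is $\alpha$-admissible, with support inside $B$ in the regular case.
\end{description}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{Pstop}]
1) \emph{Reduction.} It suffices to prove $U_1(t)\le U_2(t)$ in $B$ for $t>0$. Indeed, by symmetry and \eqref{ito}, the marginals then agree. Applying Lemma \ref{Lcomp}(ii) to the weights $f(X^i_{s_1},\dots,X^i_{s_k})$, $0<s_1<\dots<s_k$, we obtain equality of the finite-dimensional laws by induction on $k$.

Case (a) is Lemma \ref{Lcomp}(ii). In the other cases we may assume, by conditioning on $X_0$, that $\mu$ has compact support in $B$. Fix $\delta\in\,]0,1/4[$. We shall find, at arbitrarily small times $s>0$, a weight $\Theta$ for $X^1$ such that
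\begin{equation}\label{goal}
U_1^\Theta(s)\le U_2(s)\ \text{ in }B,\qquad\E[1-\Theta]\le4\delta .
\end{equation}
The first inequality propagates by Lemma \ref{Lcomp}(ii), and the second gives $\|U_1(t)-U_1^\Theta(t)\|_{L^1(B)}\le C\delta$. Letting $\delta\to0$ then finishes the proof.

2) \emph{Small time estimates.} Set
\[
t_n=\frac{4^{-n}}{\Lambda_{Ln}},\qquad s_n=\frac{\lambda_{Ln}t_n}2=\frac{4^{-n}}{2\kappa_{Ln}},\qquad\Omega_n=\{\tau^1_{t_n}-\tau^1_{t_{n+1}}\ge s_n\}.
\]
By (F4) and H\"older's inequality, for either process,
\[
\E\Big[\int_0^{T\wedge\zeta}((1+a)1_{A_{Ln}})(t,X_t)\,dt\,\Big|\,X_0\Big]\le C|A_{Ln}|^{1/(2d+2)}\le Ce^{-3n}.
\]
Hence $\E[\tau_{t_n}|X_0]\le C4^{-n}$, and so $P(\zeta\le t_n)\le C4^{-n}$. We have $t_{n+1}\le t_n/4$. Therefore, on $\Omega_n^c\cap\{\zeta>t_n\}$, the process $(t,X^1_t)$ spends a time at least $t_n/4$ in $A_{Ln}$. By Markov's inequality,
\begin{equation}\label{bad}
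\sum_nP(\Omega_n^c)<\infty .
\end{equation}

Let $U^y(t,x)=\E[N(X_t-x)\,|\,X_0=y]$, for either process. This function is superharmonic in $x$. By \eqref{ito}, $N(\cdot-y)-U^y(t)$ is non-negative, with integral $\E[\tau_t|X_0=y]$. Averaging over $B(x,|x-y|/2)$ gives
\[
U^y(t,x)\ge N(x-y)-C4^{-n}|x-y|^{-d},\qquad t\le t_n .
\]
Put $r_n=M2^{-n}$, with $M\ge\sqrt d$ large depending on $\delta$. We use this bound for $|x-y|\ge r_n$, and the minimum principle in $B(y,r_n)$. For large $n$ and $t\le t_n$, we obtain
\begin{equation}\label{low}
(1-\delta)\min\big(N(x-y),N(r_n)\big)\le U^y(t,x)\le N(x-y).
\end{equation}
This holds for $x\in B$ if $d=2$, and for all $x$ if $d\ge3$.

3) \emph{The case $d=2$.} Since $\log\kappa_{Ln}=o(n)$,
\[
\sup(\mathcal K_{s_n}*N^+)\le\frac1{4\pi}\log\frac1{s_n}+C=(1+o(1))N(r_n).
\]
By \eqref{up}, \eqref{bad} and \eqref{low}, the weight $\Theta=(1-2\delta)1_{\Omega_n}$ satisfies \eqref{goal} at $s=t_n$, for large $n$.

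4) \emph{The weights for $d\ge3$.} We increase the weight a little at each time $t_n$. Each increment is spread over a ball larger than the minimal diffusive scale $\sqrt{s_n}$. This is the origin of the logarithm in (O$_\alpha$).

Let $\ell_n^2=\gamma s_n\log\kappa_{Ln}$, and let $\upsilon_n$ be the uniform probability density on $B_{\ell_n}$. Write $X^1_t=X^1_{t_{n+1}}+\beta_{\tau^1_t-\tau^1_{t_{n+1}}}$, and set $\xi_n=(\upsilon_n/\mathcal K_{s_n})(\beta_{s_n})$. Then $\E[\xi_n|\mathcal F_{t_{n+1}}]=1$, and $\xi_n1_{\Omega_n}$ is $\mathcal F_{t_n}$-measurable. Moreover $\xi_n\le C\kappa_{Ln}^{\gamma/4}$, so $\omega_n\xi_n\le C$.

Take $G_n$ from Lemma \ref{Lscales}. For large integers $m>n_0$, set $\Theta_m=0$ and
\[
\Theta_n=\Theta_{n+1}+c\,\omega_n\xi_n1_{\Omega_n}1_{G_n}(X^1_0)\,(1-2\delta-\Theta_{n+1}),\qquad n=m-1,\dots,n_0 .
\]
For small $c>0$, $\Theta_n$ is a weight at time $t_n$ and $\Theta_n\le1-2\delta$. Conditioning on $X_0^1$ and iterating, we find
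\[
\E[1-2\delta-\Theta_{n_0}]\le\int\prod_{n=n_0}^{m-1}(1-c\,\omega_n1_{G_n})\,d\mu+\sum_{n\ge n_0}P(\Omega_n^c).
\]
By \eqref{bad} and Lemma \ref{Lscales}, this is at most $2\delta$ if $n_0$ is large and $m$ is then chosen large enough.

We now bound the potential of an increment. Let $Q$ be a dyadic cube of side $2^{-n}$. We use optional stopping at the time when $\tau^1-\tau^1_{t_{n+1}}$ reaches $s_n$, and then the superharmonicity of $N*\upsilon_n$:
\begin{align*}
\E\big[1_Q(X^1_0)(\Theta_n-\Theta_{n+1})N(X^1_{t_n}-x)\big]
&\le c\,\omega_n\E\big[1_{Q\cap G_n}(X^1_0)\,\xi_nN(X^1_{t_{n+1}}+\beta_{s_n}-x)\big]\\
&\le c\,\omega_n\int_{Q\cap G_n}(N*\upsilon_n)(y-x)\,\mu(dy).
\end{align*}
We have $(N*\upsilon_n)(x)\le C\max(|x|,\ell_n)^{2-d}$. By the definition of $G_n$,
\[
\mu(Q\cap G_n\cap B(x,r))\le C\mu(Q)(2^nr)^\alpha\quad\text{for all }x,r .
\]
So the last integral is at most $C\mu(Q)2^{n\alpha}\ell_n^{-\gamma}\le C\mu(Q)2^{n(d-2)}/\omega_n$. We fix $c$, independently of $n_0$ and $m$, so that
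\begin{equation}\label{cost}
\E\big[1_Q(X^1_0)(\Theta_n-\Theta_{n+1})N(X^1_{t_n}-x)\big]\le\delta\mu(Q)\big(N(4r_n)-N(8r_n)\big).
\end{equation}

5) \emph{Induction over scales.} For a weight $\Theta\le1-2\delta$ and a cube $Q$, set
\[
D_Q^\Theta(t,x)=\E\big[1_Q(X_0^2)N(X^2_t-x)\big]-\E\big[1_Q(X^1_0)\,\Theta N(X^1_t-x)\big].
\]
By \eqref{low},
\begin{equation}\label{far}
D_Q^\Theta(t,x)\ge\delta\int_QN(x-y)\,\mu(dy)\qquad\text{if }t\le t_n\text{ and }\dist(x,Q)\ge r_n .
\end{equation}
We claim that, for $n_0\le n\le m$ and every dyadic cube $Q$ of side $2^{-n}$,
\begin{equation}\label{ind}
D_Q^{\Theta_n}(t_n,x)\ge\delta\int_Q\min\big(N(x-y),N(8r_n)\big)\,\mu(dy)\qquad\text{on }\R^d .
\end{equation}
For $n=m$ this follows from \eqref{low}. Assume it for $n+1$. Let $Q$ have side $2^{-n}$ and contain a point $x_Q$ of the support of $\mu$. Put
\[
B'=B(x_Q,3r_n),\qquad\phi=\delta\mu(Q)N(4r_n).
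\]
For large $n_0$ we have $B'\subset B$. Summing \eqref{ind} over the children of $Q$ gives $D_Q^{\Theta_{n+1}}(t_{n+1})\ge\phi$ on $B'$. By \eqref{far}, the same inequality holds on $B'\setminus B(x_Q,2r_n)$ at all times in $[t_{n+1},t_n]$. By Lemma \ref{Lcomp}(i), we may apply Proposition \ref{Pmp} to $\phi-D_Q^{\Theta_{n+1}}$ on $B'$, with $S=0$ and with $H=0$ near $\partial B'$. Therefore $D_Q^{\Theta_{n+1}}(t_n)\ge\phi$ on $B'$. Subtracting \eqref{cost} proves \eqref{ind} on $B'$. Outside $B'$ it follows from \eqref{far}.

Summing \eqref{ind} over all cubes for $n=n_0$ gives \eqref{goal}, with $s=t_{n_0}$ and $\Theta=\Theta_{n_0}$.
\end{proof}

To return to \eqref{FP} without a growth condition, we need a local form of (F3).

\begin{lemma}\label{Lsup}
Let $z$ be a probability solution. Let $B$ be a ball with $z^0(B)>0$, whose boundary is null for $z^0$ and for $\int_0^Tz(t)\,dt$. There is a stopped solution $X$ in $B$, with initial law $z^0(\cdot\,|B)$, such that $z^0(B)\,P(X_t\in\cdot\cap B)\le z(t)$ for all $t$.
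\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lsup}]
Extend $z$ constantly, and $a$ by zero, outside $[0,T]$. With an even space-time mollifier, set $u_\eps=z*\varrho_\eps+\eps$, $w_\eps=(az)*\varrho_\eps+\eps$ and $b_\eps=w_\eps/u_\eps$. Then $\partial_tu_\eps=\Delta(b_\eps u_\eps)$. Let $\nu_t^\eps$ be the marginals of the diffusion with generator $b_\eps\Delta$, started from the measure $1_Bu_\eps(0)\,dx$ and stopped on $\partial B$. By the classical maximum principle, $1_B\nu^\eps=h_\eps u_\eps$ with $0\le h_\eps\le1_{[0,T]\times B}$. Hence
\[
\nu_t^\eps=1_Bu_\eps(0)+\Delta\int_0^th_\eps w_\eps\,ds .
\]
Along a subsequence, $h_\eps*\varrho_\eps$ has a weak-$*$ limit $h$ in $L^\infty(z(t)\,dt)$, and $0\le h\le1_B$. Moving the mollifier onto the other factor shows that $h_\eps u_\eps\to hz$ and $h_\eps w_\eps\to haz$ weakly as measures. Thus, for every $t$,
\[
\nu^\eps_t\to\nu_t:=1_Bz^0+\Delta\int_0^thaz\,ds .
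\]
The measures $\nu_t$ are non-negative, carried by $\bar B$ and of mass $z^0(B)$. Moreover $1_B\nu=hz\le z$.

So $\nu/z^0(B)$ is a probability solution for the coefficient $a1_B$, and (F3) gives a continuous $\bar B$-valued martingale $X$ with these marginals. If $x_0$ is the centre of $B$, then
\[
\E|X_T-X_{T\wedge\zeta}|^2=\E|X_T-x_0|^2-\E|X_{T\wedge\zeta}-x_0|^2\le0 .
\]
Hence $X$ is a stopped solution. The inequality $1_B\nu_t\le z(t)$ holds for every $t$ by weak continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}: uniqueness]
For $d=3$, (O) implies (O$_0$). So each case in which the theorem asserts uniqueness is covered by Proposition \ref{Pstop}, with $\mu=z^0(\cdot\,|B_R)$ and $R$ large. Stopping on $\partial B_R$ and letting $R\to\infty$ proves uniqueness in law for the stochastic equation.

Let $z_1,z_2$ be probability solutions. For all large $R$ outside a countable set, Lemma \ref{Lsup} and Proposition \ref{Pstop} give a single stopped solution $X$ in $B=B_R$ such that
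\[
\nu_t:=z^0(B)\,P(X_t\in\cdot\cap B)\le z_i(t),\qquad i=1,2 .
\]
In $B$, the functions $Y_i(t)=\int_0^ta(z_i-\nu)\,ds$ satisfy
\[
0\le Y_i(t)\le W_i(t),\qquad\Delta Y_i(t)=z_i(t)-\nu_t\ge0 .
\]

Let $d\le2$. Since $\Delta Y_2(t)\ge(z_2(t)-z_1(t))^+$, for fixed $r_0$ and large $R$ we have
\[
\Av_{\partial B_{R/2}}W_2(T)\ge c\,v_d(R)\,(z_2(t)-z_1(t))^+(B_{r_0}).
\]
By \eqref{rec}, $z_2\le z_1$, and so $z_1=z_2$.

Let $d\ge3$, and let $U_i$ now denote the potentials in \eqref{Ci}. In $B$,
\[
U_i(t)=z^0(B)\,\E N(X_t-\cdot)+\big(N*(1_{B^c}z^0)-Y_i(t)\big).
\]
The second term is a potential. It is locally bounded, because $0\le Y_i(t)\le Y_i(T)$ and $Y_i(T)$ is subharmonic. By Lemma \ref{Lcomp}(i), all linear combinations of $U_1,U_2$ are tame on $]0,T[\times\R^d$. In particular $z_i(s)$ is absolutely continuous, hence diffuse, for almost every $s$. Next, for $|x|<R/2$,
\[
(U_1-U_2)(s,x)=(W_2-W_1)(s,x)\le Y_2(s,x)\le\Av_{B(x,R/2)}W_2(s).
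\]
Letting $R\to\infty$ gives $U_1(s)\le U_2(s)+C_2(s)$. By Proposition \ref{Pglob}, $U_1(t)\le U_2(t)+C_2(s)$ for almost every $s<t$. Letting $s\to0$ and exchanging the indices, we get $U_1=U_2$. Hence $z_1=z_2$.
\end{proof}

\section{Examples of non-uniqueness}\label{Sex}

\subsection{Branching at the initial time}

Let $F$ be a compact set with $z^0(F)>0$, and let $I_j=\,]Te^{-j-1},Te^{-j}]$. Consider numbers $r_j>0$ and $0<\lambda_j\le\Lambda_j$ with $\sum\Lambda_je^{-j}<\infty$. For $t\in I_j$, write $r(t)=r_j$, $\lambda(t)=\lambda_j$ and $\Lambda(t)=\Lambda_j$. Let $X_0\sim z^0$ be independent of $\beta$, and set
\[
Y_t^-=X_0+\int_0^t\sqrt{\lambda(s)}\,d\beta_s,\qquad Y_t^+=X_0+\int_0^t\sqrt{\Lambda(s)}\,d\beta_s .
\]
Choose $a$ so that $a(0,\cdot)=\lambda_0$ and so that, on $I_j$, it is a smooth function of $x$ alone, with values in $[\lambda_j,\Lambda_j]$, equal to $\lambda_j$ where $\dist(x,F)\le r_j$ and to $\Lambda_j$ where $\dist(x,F)\ge2r_j$.

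\begin{lemma}\label{Lbranch}
Suppose that
\begin{equation}\label{BC}
\sum_jP\Big(\sup_{I_j}|Y^--X_0|\ge r_j\Big)+\sum_jP\Big(\inf_{I_j}\dist(Y^+,F)\le2r_j\Big)<\infty .
\end{equation}
Then \eqref{FP} has two distinct probability solutions. Their densities are bounded on $[t_0,T]\times\R^d$ for every $t_0>0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lbranch}]
By the Borel--Cantelli lemma, the stopping times
\[
\eta^-=\inf\{t>0:|Y_t^--X_0|\ge r(t)\},\qquad\eta^+=\inf\{t>0:\dist(Y_t^+,F)\le2r(t)\}
\]
are almost surely positive. The process $Y^+$ solves $dX=\sqrt a\,d\beta$ up to $\eta^+$. On $\{X_0\in F\}$, the process $Y^-$ solves it up to $\eta^-$. Both extend to strong solutions on $[0,T]$, because $\sqrt a$ is Lipschitz in $x$, uniformly for $t$ away from $0$.

Let $X^1$ be the extension of $Y^+$. Let $X^2$ be the extension of $Y^-$ on $\{X_0\in F\}$, and $X^2=X^1$ elsewhere. Their marginals solve \eqref{FP}. As $t\to0$, the probability that $\dist(X_t^i,F)\le r(t)$ tends to $0$ for $i=1$ and to $z^0(F)$ for $i=2$. The density bounds follow from the classical Gaussian estimates for smooth uniformly elliptic coefficients on $[t_0/2,T]$.
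\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} (c)]
Take a compact polar set $F$ with $z^0(F)>0$, and $\Lambda_j=1$. The compact set $Y^+(\bar I_j)$ is almost surely disjoint from $F$. So we can choose $r_j$, and then a decreasing sequence $\lambda_j\le1$, such that both $j$-th terms in \eqref{BC} are at most $2^{-j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}: necessity of (O$_\alpha$)]
Let $z^0$ be $\alpha$-regular with support $F$, and suppose that (O$_\alpha$) fails. Use the sequences of the gauge, so that $a$ obeys it, and take $r_j^2=2d^2Te^{-j}\lambda_j\log\kappa_j$. Since $\int_0^{Te^{-j}}\lambda\le Te^{-j}\lambda_j$, the first probability in \eqref{BC} is at most $2d\kappa_j^{-d/2}$.

Let $S=N*z^0$ and $\gamma=d-2-\alpha$. By regularity, $\mathcal K_s*S\le Cs^{-\gamma/2}$, and $S\ge cr^{-\gamma}$ on $\{\dist(\cdot,F)\le2r\}$ for $r\le1$. We apply the maximal inequality to the supermartingale $S(Y_t^+)$, $t\ge Te^{-j-1}$. The second probability is then at most
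\[
C\Big(\frac{r_j^2}{Te^{-j-1}\Lambda_j}\Big)^{\gamma/2}\le C\Big(\frac{\log\kappa_j}{\kappa_j}\Big)^{\gamma/2}.
\]
Both series converge, and Lemma \ref{Lbranch} applies. The choice $z^0=\delta_0$ gives the necessity in (ii).
\end{proof}

\subsection{Branching at positive times}

Set $Q=\,]T/2,T[\,\times\,]-1,1[^d$. The next result is proved in the Appendix.

\begin{proposition}\label{Pci}
Let $J\subset\,]0,\infty[$ be an open interval, $a_0\in J$ and $p,q\in\,]1,\infty[$. Let $\Psi:\,]0,\infty[\,\to[0,\infty]$ be lower semicontinuous, finite and continuous on $J$, with $\Psi\ge|\log|$. Suppose that, for large $n$, there are positive non-decreasing sequences $x_n,y_n$ and intervals $[l_n,L_n]\subset J$ such that
\begin{equation}\label{seq}
\sum_n\Big(\frac{l_nx_n}{y_n}+\frac{y_{n+1}}{L_nx_n}\Big)<\infty,\qquad\sum_n\frac{x_n^p+y_{n+1}^q+\max_{[l_n,L_n]}\Psi}{x_ny_n}<\infty .
\end{equation}
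Let $z^0$ be any probability measure. Then there is a Borel coefficient $a>0$ with values in $\bar J$, equal to $a_0$ outside $Q$ and satisfying $\int_Q\Psi(a)<\infty$, for which \eqref{FP} has two distinct probability solutions. They equal $\mathcal K_{a_0t}*z^0$ outside $\bar Q$, and $z_i\in L^p(Q)$, $az_i\in L^q(Q)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T1}: necessity of (O)]
Suppose that $\sum\kappa_j^{-1/2}<\infty$. Let $\chi_j:\,]0,\infty[\,\to[0,1]$ be continuous, equal to $0$ on $[2\lambda_j,\Lambda_j/2]$ and to $1$ outside $[\lambda_j,\Lambda_j]$. Take $p=q=3/2$ and
\begin{gather*}
J=\bigcup_j\,]2\lambda_j,\Lambda_j/2[,\qquad\Psi=|\log|+\sum_je^j\chi_j,\\
x_n=2^n\lambda_n^{-1/2},\qquad y_n=2^n\Lambda_n^{1/2},\qquad l_n=3\lambda_n,\qquad L_n=\Lambda_{n+1}/3 .
\end{gather*}
The terms of the first series in \eqref{seq} are at most $9\kappa_n^{-1/2}$. Those of the second are at most $4^{-n}(2^{3n/2+o(n)}+Ce^n)$. So Proposition \ref{Pci} applies. The coefficient obeys the gauge by Chebyshev's inequality. By (F3), uniqueness in law fails as well.
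\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} (d)]
Increasing the exponents slightly, we may assume $p>q>1$ in the first case and $1<p<q$ in the second. Take $x_n=2^{n/p}$, $y_n=2^{n/q}$ and $\Psi=|\log|$. If $p>q$, take $J=\,]1,\infty[$ and $[l_n,L_n]=[2,4^n]$. If $p<q$, take $J=\,]0,1[$ and $[l_n,L_n]=[4^{-n},1/2]$. In both cases \eqref{seq} holds.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{Pci}]
We look for $\R^2$-valued functions $u,w$ with $\partial_tu=\Delta w$ and $w=au$. A \emph{state} is a point of the open convex set
\[
\mathcal S=\{S=(u,w)\in\,]0,\infty[^2\times\,]0,\infty[^2:\ r_i(S):=w_i/u_i\in J,\ i=1,2\}.
\]
Set $\mathcal S_0=\{S\in\mathcal S:r_1=r_2\}$ and $F=1+|u|^p+|w|^q+\Psi(r_1)$. A \emph{splitting} is an identity $S=(1-\theta)S'+\theta S''$, with $\theta\in[0,1]$, in which the states $S',S''$ have the same $u$ or the same $w$.

1) \emph{Staircases.} A staircase from $S_0$ is a sequence of splittings $S_k=(1-\theta_k)P_k+\theta_kS_{k+1}$ with $P_k\in\mathcal S_0$. Its cost is
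\[
\sum_{k\ge0}\theta_0\cdots\theta_{k-1}\big(F(S_k)+F(P_k)\big).
\]
We show that every state $(u,w)$ has a staircase of finite cost.

Choose $l,L\in J$ with $l<r_1,r_2<L$. Let $m$ be large and $\varkappa=y_m/x_m$. If $\varkappa\ge1$, the first splitting has $P_0=(u,lu)$, $\theta_0=1/\varkappa$ and $S_1=(u,lu+\varkappa(w-lu))$. If $\varkappa<1$, it has $P_0=(w/L,w)$, $\theta_0=\varkappa$ and $S_1=(w/L+(u-w/L)/\varkappa,w)$. In both cases $S_1=c\,(x_m\hat u_m,y_m\hat w_m)$ for some $c>0$, and the components of $\hat u_m,\hat w_m$ lie in a compact subset of $]0,\infty[$ which does not depend on $m$.

For $n\ge m$, define
\[
\hat w_{n+1}=\hat w_n-\Big(1-\frac{y_n}{y_{n+1}}\Big)\frac{l_nx_n}{y_n}\,\hat u_n,\qquad
\hat u_{n+1}=\hat u_n-\Big(1-\frac{x_n}{x_{n+1}}\Big)\frac{y_{n+1}}{L_nx_n}\,\hat w_{n+1},
\]
and put $u^n=cx_n\hat u_n$, $w^n=cy_n\hat w_n$. Then
\begin{align*}
(u^n,w^n)&=\Big(1-\frac{y_n}{y_{n+1}}\Big)(u^n,l_nu^n)+\frac{y_n}{y_{n+1}}(u^n,w^{n+1}),\\
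(u^n,w^{n+1})&=\Big(1-\frac{x_n}{x_{n+1}}\Big)(w^{n+1}/L_n,w^{n+1})+\frac{x_n}{x_{n+1}}(u^{n+1},w^{n+1}).
\end{align*}
By the first condition in \eqref{seq}, for large $m$ each component of $\hat u_n,\hat w_n$ stays above half of its initial value. The ratios $r_i$ of the two left sides are then comparable to $y_n/x_n$ and $y_{n+1}/x_n$. For large $m$ they lie in $[l_n,L_n]$. So all the points above are states, and we have a staircase. The $n$-th pair of splittings contributes to the cost at most a constant times the $n$-th term of the second series in \eqref{seq}.

2) \emph{An envelope.} Let $H_0=F$ on $\mathcal S_0$. Elsewhere, let $H_0(S)$ be the infimum of the costs of the staircases from $S$. Then $F\le H_0<\infty$. For $f:\mathcal S\to\R_+$, let $Rf(S)$ be the infimum of $(1-\theta)f(S')+\theta f(S'')$ over all splittings of $S$. We have $Rf\le f$, and $R$ preserves upper semicontinuity.

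The decreasing limit $H=\lim_kR^kH_0$ is finite and separately convex in $u$ and $w$. It is therefore continuous. Since $F\ge1$, removing the first step of a staircase shows that $RH_0\le H_0-1$ outside $\mathcal S_0$. Set $\Phi=\min(1,|r_1-r_2|)$. The continuous function $f_0=\max(F,H+\Phi)$ is at most $H_0$. Hence
\begin{equation}\label{env}
\lim_kR^kf_0\le H .
\end{equation}

3) \emph{Realizing splittings.} A \emph{field} is a smooth map $S:\bar Q\to\mathcal S$. For $\varphi\in C_c^\infty(Q;\R^2)$, write $D\varphi=(\Delta\varphi,\partial_t\varphi)$. Let $S$ be a field, $f:\mathcal S\to\R_+$ upper semicontinuous, and $\eps>0$. We claim that there is $\varphi$, with $\|\varphi\|_\infty\le\eps$, such that $S+D\varphi$ is a field and
\begin{equation}\label{one}
\int_Qf(S+D\varphi)\le\int_QRf(S)+\eps .
\end{equation}

Choose a continuous function $\tilde f>Rf(S)$ with $\int_Q\tilde f<\int_QRf(S)+\eps/2$. By upper semicontinuity and compactness, we can cut $Q$ into finitely many boxes with the following property. For each box there are $\theta\in[0,1]$ and $e=(\xi,0)$ or $e=(0,\xi)$ such that, on its closure, $S-\theta e$ and $S+(1-\theta)e$ are states and
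\[
(1-\theta)f(S-\theta e)+\theta f(S+(1-\theta)e)<\tilde f .
\]
Let $h:\R\to[-\theta,1-\theta]$ be smooth, periodic, of mean zero, and equal to one of the endpoints outside a small fraction of each period. Let $h_1,h_2$ be periodic, with $h_1'=h_2''=h$. Let $0\le\chi\le1$ be a cutoff in the box, equal to $1$ on most of it. According to the type of $e$, take
\[
\varphi=k^{-2}\chi\,h_2(kx_1)\,\xi\qquad\text{or}\qquad\varphi=k^{-1}\chi\,h_1(kt)\,\xi .
\]
Then $D\varphi=\chi he+O(1/k)$, and the error vanishes in the interior of $\{\chi=1\}$. By convexity, for large $k$ the values of $S+D\varphi$ stay in a compact subset of $\mathcal S$ which does not depend on $h$ and $\chi$. The function $f$ is bounded on that set. Periodic averaging now gives \eqref{one}.

Apply \eqref{one} successively to $R^{k-1}f_0,\dots,Rf_0,f_0$, with $k$ large. By \eqref{env} and monotone convergence, we obtain a perturbation $\varphi$, arbitrarily small in $L^\infty$, such that $S+D\varphi$ is a field and
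\begin{equation}\label{two}
\int_Q\max(F,H+\Phi)(S+D\varphi)\le\int_QH(S)+\eps .
\end{equation}

4) \emph{Iteration.} Let $\Gamma(t)=\mathcal K_{a_0t}*z^0$. For a non-zero $\eta\in C_c^\infty(]-1,1[^d)$, small in $C^2$, the formulas
\[
u=(\Gamma,\ \Gamma+(t-T/2)\Delta\eta),\qquad w=(a_0\Gamma,\ a_0\Gamma+\eta)
\]
define a field $S^0$. Define $S^{n+1}=S^n+D\varphi_n$ by \eqref{two}, with $\eps=2^{-n}$. Since $H\ge0$, we get
\begin{equation}\label{bounds}
\sup_n\int_QF(S^n)<\infty,\qquad\sum_n\int_Q\Phi(S^n)<\infty .
\end{equation}

Extend $Z_n=S^n-S^0$ by zero outside $Q$. At step $n$, first choose a mollifier $\varrho_n$ of radius at most $2^{-n}$ with $\|Z_n*\varrho_n-Z_n\|_1\le2^{-n}$. Then take $\varphi_n$ so small that $\|D\varphi_n*\varrho_k\|_1\le2^{-n}$ for all $k\le n$. By \eqref{bounds}, a subsequence of $(Z_n)$ converges weakly in $L^{\min(p,q)}$ to some $Z$. It follows that $\|(Z_n-Z)*\varrho_n\|_1\le2^{1-n}$, and hence $Z_n\to Z$ in $L^1$. Passing to a subsequence, $S^n$ converges almost everywhere to a limit $(u,w)$. By Fatou's lemma, $u\in L^p(Q)$, $w\in L^q(Q)$, and $\liminf_n\Psi(r_1(S^n))$ is integrable.

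By \eqref{bounds}, $r_1(S^n)-r_2(S^n)\to0$ almost everywhere. Since $\Psi\ge|\log|$, at almost every point a subsequence of $r_1(S^n)$ converges to some $r\in\bar J\cap\,]0,\infty[$ with $\Psi(r)\le\liminf_n\Psi(r_1(S^n))$. At such a point $w=ru$. Set $a=|w|/|u|$ at those of these points where $u\ne0$, and $a=a_0$ everywhere else. Then $w=au$ almost everywhere and $\int_Q\Psi(a)<\infty$.

Extend $u_i$ by $\Gamma$ outside $Q$. The identity $u_i(t)=z^0+\Delta\int_0^tau_i\,ds$ holds for almost every $t$, by passage to the limit. Its right side is continuous in $t$ as a distribution. It differs from $\Gamma(t)$ by the Laplacian of a function supported in $[-1,1]^d$. So it defines a probability solution $z_i$. Finally, the perturbations do not change $\int_{T/2}^Tw\,dt$. Thus $\int_{T/2}^Ta(u_2-u_1)\,dt=T\eta/2\neq0$, and $z_1\ne z_2$.
\end{proof}

\end{document}
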